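\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\stepcounter{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\rk}{rk}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\bH{\mathbb{H}}
\def\bK{\mathbb{K}}
\def\bR{\mathbf{R}}
\def\bW{\mathbf{W}}
\def\bV{\mathbf{V}}
\def\bM{\mathbf{M}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\fg{\mathfrak{g}}

\title[Local systems and forms on arbitrary compactifications]{Local systems and zeros of logarithmic forms on arbitrary compactifications}
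\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur, Wang and Yoon bounded the codimension of the zero locus of a logarithmic 1-form tangent to a cohomology support locus, on a smooth compactification with simple normal crossing boundary. We prove a sharp form of this bound on every projective compactification, whatever its singularities and its boundary. The bound follows from an exact formula for generic twisted cohomology, valid for local systems of any rank and in any characteristic. When the boundary is a Cartier divisor, this cohomology is computed by a perverse sheaf whose support is exactly the zero locus.
\end{abstract}

\maketitle

\section*{}

This note is about the zeros of a logarithmic 1-form on a compactification which need not be smooth and whose boundary need not have normal crossings. We determine how these zeros control the cohomology of local systems. The case of simple normal crossings is the subject of \cite{BWY}, where the general case is left open.

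Let $U$ be a smooth irreducible quasi-projective complex variety of dimension $n$. A character $\rho\in\bM_B(U)=\Hom(\pi_1(U),\bC^*)$ defines a rank one local system $L_\rho$. By \cite{BW1}, the loci
$$
\bV^k=\{\rho\in\bM_B(U)\mid H^k(U,L_\rho)\ne0\}
$$
are finite unions of torsion translates of subtori. Following \cite{BWY}, translate their tangent cones at torsion points to $H^1(U,\bC)$ and put
$$
\bR^i=\bigcup_{k\le i,\ \rho\text{ torsion}}\rho^{-1}TC_\rho(\bV^k),\qquad
\bR_i=\bigcup_{k\ge i,\ \rho\text{ torsion}}\rho^{-1}TC_\rho(\bV^k).
$$
Let $\bW=F^1H^1(U,\bC)$. This is the space of 1-forms on $U$ which are logarithmic on one, hence on every, smooth compactification with normal crossing boundary.

Now let $X\subset\bP^N$ be \emph{any} projective variety containing $U$ as a dense open subset, and let $D$ be any closed subscheme with support $X\setminus U$. Near a point of $X$, choose generators $f_1,\dots,f_l$ of the ideal of $D$, and measure a tangent vector $v$ at $u\in U$ by
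\begin{equation}\label{eqNorm}
\|v\|^2=|v|^2+\frac{\sum_j|df_j(v)|^2}{\sum_j|f_j(u)|^2},
\end{equation}
where $|\cdot|$ is the Fubini--Study norm. Other generators, or another embedding, change this norm by a factor which is locally bounded on $X$. Using the dual norm, define the zero locus of $w\in\bW$ as
$$
Z(w)=\{x\in X\mid \|w(u_m)\|\to0\text{ for some sequence }u_m\to x\text{ in }U\}.
$$
We will see that $Z(w)$ is Zariski closed. Its intersection with $U$ is the usual zero set of $w$. Proposition \ref{propCompare} compares it with the zero loci already in use. Put
$$
\bW^i=\{w\in\bW\mid\codim_XZ(w)\le i\},
$$
where the empty set has infinite codimension.

\begin{theorem}\label{thmMain}
Let $X$ be any projective compactification of $U$. Let $r\ge1$ be such that the set $X\setminus U$ is locally defined in $X$ by $r$ equations. Then
$$
(\bR^i\cup\bR_{2n-i+r-1})\cap\bW\subset\bW^i .
$$
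In particular, $(\bR^i\cup\bR_{2n-i})\cap\bW\subset\bW^i$ whenever $D$ is a Cartier divisor.
\end{theorem}

The correction $r-1$ cannot be reduced, see Example \ref{exSharp}. The inclusion is not an equality in general. Example \ref{exSix} gives a complement of six lines for which it is strict on every compactification, even if local systems of higher rank are allowed. What does hold is an exact formula, which we state next.

Write $w\in\bW$ as the pull-back of an invariant form under the quasi-Albanese map $U\to\Alb(U)$, see \cite{I}. Let $G_w$ be the quotient of the semi-abelian variety $\Alb(U)$ by the largest connected algebraic subgroup on which this form vanishes. We obtain a morphism $q:U\to G_w$ and an invariant form $\omega$ on $G_w$ with $w=q^*\omega$. Let $\iota:U\to X\times G_w$ be the graph of $q$. For $g\in G_w$, let $h_g$ be the local primitive of $\omega$ with $h_g(g)=0$.

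Let $L\neq0$ be a local system of finite rank on $U$ over an algebraically closed field $\bK$. Put
$$
b_k(L,w)=\dim H^k(U,L\otimes q^*L_\eta)\quad\text{for general }\eta\in\Hom(\pi_1(G_w),\bK^*),
$$
and
$$
\Phi_w(L)=\bigoplus_{g\in G_w}\phi_{h_g}\big(R\iota_*L[n]\big)\big|_{X\times\{g\}} .
$$
Here $\phi$ is the vanishing cycle functor, shifted so as to preserve perversity. Only finitely many summands turn out to be nonzero.

\begin{theorem}\label{thmExact}
With $X$ and $r$ as in Theorem \ref{thmMain}, the following hold.
\begin{enumerate}[(i)]
\item $b_k(L,w)=\dim\bH^{k-n}(X,\Phi_w(L))$ for all $k$. If $\bK=\bC$, this number also equals $\dim H^k(U,L\otimes L_{\exp(tw)})$ for all $t$ outside a discrete subset of $\bC$.
\item $\Phi_w(L)$ is supported in $Z(w)$ and lies in perverse degrees $0,\dots,r-1$.
\item If $D$ is a Cartier divisor, then $\Phi_w(L)$ is perverse and its support is exactly $Z(w)$.
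\end{enumerate}
In particular, $w\in\rho^{-1}TC_\rho(\bV^k)$ if and only if $\bH^{k-n}(Z(w),\Phi_w(L_\rho))\ne0$.
\end{theorem}

The formula gives a version of Theorem \ref{thmMain} with multiplicities, and a converse for isolated zeros.

\begin{cor}\label{corMult}
Suppose that $D$ is a Cartier divisor and that $Z(w)$ is nonempty of dimension $d$. The irreducible components $C$ of $Z(w)$ carry positive integers $\mu_C$, independent of $L$ and $\bK$, such that
$$
b_{n\pm d}(L,w)\le\rk L\sum_{\dim C=d}\mu_C,\qquad
b_n(L,w)\ge\rk L\sum_{\dim C=0}\mu_C .
$$
In particular, if $Z(w)$ has an isolated point, then $\bV^n=\bM_B(U)$.
\end{cor}

Two kinds of zero loci have been used for boundaries without normal crossings. First, if $X$ is smooth and $D$ is a reduced divisor, then $w$ is a section of Saito's sheaf $\Omega^1_X(\log D)$, see \cite{Sa}. Let $Z_{\log}(w)$ be the common zero set of the functions $w(\theta)$, where $\theta$ runs over the local vector fields tangent to $D$.

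Second, in maximum likelihood estimation one has $U=X\cap\{p_0\cdots p_N\ne0\}$, where the $p_j$ are the coordinates of $\bP^N$. One considers the forms $w_a=\sum a_j\,dp_j/p_j$ with $\sum a_j=0$. The likelihood correspondence of \cite{HS} is the closure of $\{(x,a)\mid x\in U,\ w_a(x)=0\}$. Let $\cL_a\subset X$ be its fiber over $a$.

\begin{prop}\label{propCompare}
(i) If $X$ is smooth and $D$ is a reduced divisor, then $Z(w)\subset Z_{\log}(w)$. Equality holds if $D$ has normal crossings.

(ii) If $D=X\cap\{p_0\cdots p_N=0\}$, then $Z(w_a)=\cL_a$ for every $a$.
\end{prop}

Thus the inclusion of \cite{BWY} holds for logarithmic forms along an arbitrary reduced divisor in a smooth projective variety. It also holds for the fibers of the likelihood correspondence of every smooth very affine variety.

For $U=X$, Theorem \ref{thmMain} goes back to Green--Lazarsfeld \cite{GL}. For simple normal crossing boundary it is \cite[Theorem 1.1]{BWY}, which extends a result of Dimca \cite{D}. For other boundaries, the closest earlier work is that of Cohen--Denham--Falk--Varchenko \cite{CDFV} on hyperplane arrangements, under hypotheses of freeness, tameness or small rank.

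In the projective case, Dutta--Hao--Liu \cite{DHL} described the union of all the tangent cones by means of singular supports on the Albanese variety. Equality is known to fail for some projective varieties, see \cite{DHL,DHLW} and the counterexamples to Kotschick's conjecture in \cite{CKSW}. On the other hand, holomorphic forms with finite nonempty zero locus are detected by the jump loci, see \cite[Lemma 3.9]{DHLW}. For smooth compactifications with normal crossings, Theorem \ref{thmExact}(i) is close to the local-to-global comparison for closed 1-forms of Kontsevich--Soibelman \cite{KoS}. Our contribution is the formula on an arbitrary compactification, together with the determination of the support.

The proof works on $X\times G_w$ and does not pass to a log resolution. The quotient $G_w$ was used by Simpson \cite{Si} in the projective case. On $G_w$, the stratified zeros of $\omega$ are isolated and cannot escape to infinity, so they are counted by the index theorem of \cite{FK}. The support of $\Phi_w(L)$ is found from Ginzburg's formula \cite{G} and a dimension count. The definition of $Z(w)$ is modeled on Malgrange's condition for polynomials, whose relation with characteristic cycles appears in \cite{P}.

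\section{Proof of Theorem \ref{thmExact}}

We prove a more general statement, in which $U$ may be singular. In this section $q:U\to G$ is a morphism to a semi-abelian variety, $\fg^*$ is the space of invariant 1-forms on $G$, and $w=q^*\omega$, where $\omega\in\fg^*$ satisfies
\begin{equation}\label{eqFaithful}
\omega|_H\ne0\quad\text{for every connected algebraic subgroup }H\neq1\text{ of }G.
\end{equation}
The group $G_w$ has this property by construction.

Let $P$ be a perverse sheaf on $U$ over $\bK$. Choose a finite set $\cS$ of smooth irreducible locally closed subvarieties of $U$ such that the singular support of $P$ is the union of the closures of their conormal bundles. This condition does not depend on the local embedding of $U$ in a smooth variety. For $S\in\cS$, define $Z_S(w)\subset X$ in the same way as $Z(w)$, using sequences in $S$ and the norm of $w|_S$. Put
$$
\Phi(P)=\bigoplus_{g\in G}\phi_{h_g}(R\iota_*P)\big|_{X\times\{g\}} .
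$$

\begin{theorem}\label{thmGeneral}
$\Phi(P)$ is a constructible complex in perverse degrees $0,\dots,r-1$, and
$$
\dim\bH^k(U,P\otimes q^*L_\eta)=\dim\bH^k(X,\Phi(P))
$$
for all $k$ and general $\eta$. If $\bK=\bC$, one may take $\eta=\exp(t\omega)$ for all $t$ outside a discrete set. Moreover $\Supp\Phi(P)\subset\bigcup_{S\in\cS}Z_S(w)$, with equality if $D$ is a Cartier divisor.
\end{theorem}

We first list the results that we use. The singular support $SS(K)$ of a constructible complex on a smooth variety $M$ is a conic Lagrangian subvariety of $T^*M$. The Liouville form vanishes on the smooth locus of each of its subvarieties. We choose signs so that the characteristic cycle $CC(Q)$ of a perverse sheaf $Q$ is effective; its support is $SS(Q)$. The functor $\phi_h$ is perverse $t$-exact and commutes with proper direct images. See \cite{KS,MS} for these facts. Below, $Q$ is perverse and $h$ is a holomorphic function on an open subset of $M$.

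\begin{enumerate}[(A)]
\item One has $\Supp\phi_hK\subset\{z\in h^{-1}(0)\mid dh(z)\in SS(K)\}$, with equality if $K$ is perverse. For the inclusion see \cite[\S8.6]{KS}. The equality follows by taking supports in the vanishing index theorem \cite[Theorem 1.2]{M}. That theorem identifies the projectivization of $CC(\phi_hK)$ with the exceptional divisor, over $h^{-1}(0)$, of the blow-up of $CC(K)$ along the graph of $dh$. We only need the case where $h$ is a submersion, and the trivial case $h=0$, where $\phi_hK=K$.

\item If $h(z)=0$ and $dh(z)$ is an isolated point of the intersection of $SS(Q)$ with the graph of $dh$, then $\dim(\phi_hQ)_z$ is the local intersection number of $CC(Q)$ with that graph \cite[Proposition 7.7.1]{G}.

\item Let $f$ be a regular function on $M$, let $j:\{f\ne0\}\to M$ be the inclusion, and let $Q$ be perverse on $\{f\neq0\}$. Then
$$
CC(Rj_*Q)=\lim_{s\to0}\big(CC(Q)+s\,d\log f\big),
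$$
where the limit is the fiber at $s=0$ of the closure of the family \cite[Theorem 3.2]{G}.

\item For $Q$ on $G$, the Euler characteristic $\chi(G,Q)$ is the intersection number of $CC(Q)$ with $G\times\{\alpha\}\subset G\times\fg^*=T^*G$, for general $\alpha\in\fg^*$ \cite[Theorem 1.3]{FK}.

\item For $Q$ on $G$, the characters $\eta$ such that $\bH^k(G,Q\otimes L_\eta)\ne0$ for some $k\ne0$ form a proper closed subset \cite[Theorem 1.1]{LMW1}. If $\bK=\bC$, this subset is a finite union of translates of subtori $\bM_B(G/H)$, where the $H\ne1$ are connected algebraic subgroups; see \cite[Theorem 10.1.1]{BW2} and \cite{LMW2}.
\end{enumerate}

The identities of cycles and numbers in (A)--(D) are additive and depend only on the underlying constructible functions. They therefore hold over every field $\bK$.

By an \emph{arc} we mean a morphism from a punctured germ of a smooth algebraic curve, with local coordinate $t$. Every point in the closure of a constructible set is the limit of an arc in that set.

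\begin{lemma}\label{lemGroup}
(i) If $\varphi:C\to G$ is a morphism from a smooth irreducible variety and $\varphi^*\omega=0$, then $\varphi$ is constant.

(ii) Let $(g(t),\alpha(t))$ be an arc in $G\times\fg^*$ with $\alpha(t)\to\omega$. If the 1-form $\langle\alpha,g^{-1}dg\rangle$ has no pole at $t=0$, then $g(t)$ has a limit in $G$.
\end{lemma}

\begin{proof}
(i) For large $m$, the image of the map $C^{2m}\to G$ given by $\prod_{j=1}^m\varphi(c_{2j-1})\varphi(c_{2j})^{-1}$ is a connected algebraic subgroup $H$. The pull-back of $\omega$ to $C^{2m}$ is zero. By generic smoothness $\omega|_H=0$, so $H=1$ by \eqref{eqFaithful}.

(ii) The group $G$ is a Zariski locally trivial torus bundle over a complete variety. Hence $g(t)=\nu(t)g_0(t)$, where $\nu:\bC^*\to G$ is a cocharacter and $g_0$ is regular at $0$. The residue of $\langle\alpha,g^{-1}dg\rangle$ equals that of $\nu^*\omega$. If it is zero, then $\omega$ vanishes on the image of $\nu$, and $\nu$ is trivial by \eqref{eqFaithful}.
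\end{proof}

\begin{lemma}\label{lemPhi}
Only finitely many summands of $\Phi(P)$ are nonzero, and $\Phi(P)$ lies in perverse degrees $0,\dots,r-1$. Moreover,
\begin{equation}\label{eqPush}
R\Gamma(X,\Phi(P))=\bigoplus_{g\in G}(\phi_{h_g}Rq_*P)_g .
\end{equation}
\end{lemma}

\begin{proof}
View $R\iota_*P$ as a complex on $\bP^N\times G$. The set
$$
\Sigma=\{(x,g)\mid\text{the covector }(0,\omega)\text{ at }(x,g)\text{ lies in }SS(R\iota_*P)\}
$$
is Zariski closed. The Liouville form pulls back to $\omega$ under the section $(0,\omega)$, so $\omega$ vanishes on the smooth locus of $\Sigma$. By Lemma \ref{lemGroup}(i), the image of $\Sigma$ in $G$ is finite. By (A), only points of this image contribute to $\Phi(P)$. Also by (A), over a small neighborhood of $g$ the complex $\phi_{h_g}R\iota_*P$ is supported in $X\times\{g\}$. Restricting it to $X\times\{g\}$ therefore does not change its perverse degrees.

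The map $\iota$ is a closed embedding into $U\times G$ followed by an open embedding. Locally on $X$, the set $U$ is a union of $r$ affine open sets. Direct image under an affine open embedding is $t$-exact. By Mayer--Vietoris, $R\iota_*P$ lies in perverse degrees $0,\dots,r-1$, and so does $\Phi(P)$.

Finally, \eqref{eqPush} follows by taking the direct image under the proper map $X\times G\to G$.
\end{proof}

\begin{lemma}\label{lemIndex}
Let $K$ be an algebraically constructible complex on $G$. For general $\eta$ and all $k$,
$$
\dim\bH^k(G,K\otimes L_\eta)=\sum_{g\in G}\dim H^k\big((\phi_{h_g}K)_g\big).
$$
If $\bK=\bC$, this holds for $\eta=\exp(t\omega)$ and all $t$ outside a discrete set.
\end{lemma}

\begin{proof}
Put $Q^k={}^p\cH^k(K)$. If $\eta$ avoids the closed subsets given by (E) for all the $Q^k$, then the perverse spectral sequence degenerates and the left side equals $\chi(G,Q^k)$. For $\bK=\bC$, note that a nonzero invariant form on a semi-abelian variety has a nonzero period. By \eqref{eqFaithful}, for each $H\ne1$ the restriction of $\exp(t\omega)$ to $\pi_1(H)$ takes any given value only on a discrete set of $t$. Hence $\exp(t\omega)$ avoids these closed subsets for $t$ outside a discrete set.

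Consider the projection $\gamma:SS(Q^k)\to\fg^*$. On the fiber $\gamma^{-1}(\omega)\subset G$ the Liouville form is $\omega$, so this fiber is finite by Lemma \ref{lemGroup}(i). By (A), near $g$ the perverse sheaf $\phi_{h_g}Q^k$ is supported at $g$. Since this holds for all $k$, the $t$-exactness of $\phi_{h_g}$ gives
$$
H^k\big((\phi_{h_g}K)_g\big)=(\phi_{h_g}Q^k)_g .
$$
By (B), the right side of the asserted formula is the total intersection number of $CC(Q^k)$ with $G\times\{\omega\}$. By (D) and conservation of intersection numbers, it remains to show that $\gamma$ is proper over a neighborhood of $\omega$.

Let $\overline G$ be a projective compactification of $G$. Let $B$ be the complement of $SS(Q^k)$ in its closure in $\overline G\times\fg^*$. The image of $B$ in $\fg^*$ is closed, and $\gamma$ is proper over the complement of this image. If the image contained $\omega$, there would be an arc $(g(t),\alpha(t))$ in $SS(Q^k)$ such that $\alpha(t)\to\omega$ and $g(t)$ has no limit in $G$. The Liouville form $\langle\alpha,g^{-1}dg\rangle$ vanishes on this arc, which contradicts Lemma \ref{lemGroup}(ii).
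\end{proof}

Apply Lemma \ref{lemIndex} to $K=Rq_*P$. Together with \eqref{eqPush} and the projection formula, it gives the cohomological part of Theorem \ref{thmGeneral}. We turn to the support.

\begin{lemma}\label{lemSupport}
If $D$ is a Cartier divisor, then the sets $Z_S(w)$ are Zariski closed and their union is $\Supp\Phi(P)$.
\end{lemma}

\begin{proof}
Fix $x\in X$, an affine neighborhood $M$ of $x$ in $\bP^N$, and a regular function $f$ on $M$ which restricts to an equation of $D$. We replace each $S$ by $S\cap M$ and discard the empty ones. The norm dual to \eqref{eqNorm} is a quotient norm. Namely, the square of the norm of $w|_S$ at $u$ is the minimum of $|\xi|^2+|s|^2$ over the fiber at $u$ of
$$
E_S=\{(u,\xi,s)\in T^*M\times\bC\mid u\in S,\ (\xi+w-s\,d\log f)|_{T_uS}=0\}.
$$
Therefore
\begin{equation}\label{eqZ}
x\in Z_S(w)\iff(x,0,0)\in\overline{E_S}.
\end{equation}
In particular $Z_S(w)$ is Zariski closed.

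Write the points of $T^*M\times G\times\fg^*\times\bC$ as $(u,\xi,g,\alpha,s)$. Let $\Lambda_S$ be the closure of
$$
\Lambda_S^\circ=\{(u,\xi,q(u),\alpha,s)\mid u\in S,\ (\xi+q^*\alpha-s\,d\log f)|_{T_uS}=0\}.
$$
It is irreducible of dimension $N+\dim G+1$. Apply (C) on $M\times G$ to the perverse sheaf $P$ placed on the graph of $q$. All cycles involved are effective, so over $M\times G$ we obtain
\begin{equation}\label{eqSS}
SS(R\iota_*P)=\bigcup_S\Lambda_S\cap\{s=0\}.
\end{equation}
Since $R\iota_*P$ is perverse, (A) shows that $x\in\Supp\Phi(P)$ if and only if $(x,0,g,\omega,0)\in\Lambda_S$ for some $S$ and some $g\in G$. We compare this condition with \eqref{eqZ}.

Suppose first that $x\in Z_S(w)$. Choose an arc $(u(t),\xi(t),s(t))$ in $E_S$ with limit $(x,0,0)$. Evaluating the equation of $E_S$ on $u'(t)$ gives
$$
(q\circ u)^*\omega=s\,d\log f(u)-\langle\xi,du\rangle .
$$
The right side has no pole, because $s(0)=0$. By Lemma \ref{lemGroup}(ii), $q(u(t))$ has a limit $g\in G$. Thus $(x,0,g,\omega,0)\in\Lambda_S$.

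Conversely, suppose that $(x,0,g,\omega,0)\in\Lambda_S$. Let $Y$ be an irreducible component of $\Lambda_S\cap\{\alpha=\omega\}$ through this point. Then $\dim Y\ge N+1$. We claim that $f$ does not vanish identically on $Y$.

Note first that $s=0$ on $\Lambda_S\cap\{f=0\}$. Indeed, along an arc in $\Lambda_S^\circ$ converging to a point of this set, we have
$$
s\,d\log f(u)=\langle\xi,du\rangle+\langle\alpha,g^{-1}dg\rangle .
$$
The right side is regular at $t=0$, while $d\log f(u)$ has a pole there. So $s(0)=0$.

Assume now that $f|_Y=0$. Then $s|_Y=0$, and $Y\subset SS(R\iota_*P)$ by \eqref{eqSS}. If $\lambda$ is the Liouville form of $T^*M$, it follows that $\lambda+\omega$ vanishes on the smooth locus of $Y$. Since $d\omega=0$, so does $d\lambda$. Hence the image of $Y$ in $T^*M$ is isotropic, and has dimension at most $N$. A general fiber of $Y\to T^*M$ is then a positive-dimensional subvariety of $G$ on which $\omega$ vanishes. This contradicts Lemma \ref{lemGroup}(i), and the claim follows.

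By the claim, the points $(u,\xi,q(u),\omega,s)\in Y$ with $u\in U$ are dense in $Y$. Such a point is a limit of points $(u_m,\xi_m,q(u_m),\alpha_m,s_m)$ of $\Lambda^\circ_S$. Extend $q$ to a holomorphic map $\tilde q$ on a neighborhood of $u$ in $M$. The points
$$
\big(u_m,\ \xi_m+\tilde q^*(\alpha_m-\omega),\ s_m\big)
$$
lie in $E_S$ and converge to $(u,\xi,s)$. So the projection of $Y$ to $T^*M\times\bC$ lies in $\overline{E_S}$. By \eqref{eqZ}, $x\in Z_S(w)$.
\end{proof}

For arbitrary $D$, let $\pi:X'\to X$ be the blow-up of $D$, with the exceptional Cartier divisor as boundary. We mark the objects attached to $X'$ by a prime. Vanishing cycles commute with the proper map $\pi\times\mathrm{id}_G$, so $\Phi(P)=R\pi_*\Phi'(P)$.

Locally over $X$, consider the part of $X'$ where $|f_j|\le|f_1|$ for all $j$. There the square of the norm \eqref{eqNorm} of $X'$ is equivalent to
$$
|v|^2+\sum_j|d(f_j/f_1)(v)|^2+|df_1(v)/f_1|^2 .
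$$
Since $d(f_j/f_1)=df_j/f_1-(f_j/f_1)\,df_1/f_1$, this is equivalent to the square of the norm \eqref{eqNorm} of $X$. The same holds with any $f_j$ in place of $f_1$. As $\pi$ is proper, $Z_S(w)=\pi(Z'_S(w))$. By Lemma \ref{lemSupport} for $X'$, these sets are Zariski closed and their union contains $\Supp\Phi(P)$. Theorem \ref{thmGeneral} is proved.

Parts (i)--(iii) of Theorem \ref{thmExact} are the case $P=L[n]$, $\cS=\{U\}$. For the last assertion, recall that $\bV^k$ is a finite union of translated subtori. Hence $w\in\rho^{-1}TC_\rho(\bV^k)$ if and only if $\rho\exp(tw)\in\bV^k$ for all $t$. Since $\bV^k$ is closed, it suffices to test $t$ outside a discrete set, and part (i) applies. \qed

\section{Proofs of Theorem \ref{thmMain} and Corollary \ref{corMult}}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $w\in\bW\cap\rho^{-1}TC_\rho(\bV^k)$. By Theorem \ref{thmExact}, we have $\bH^{k-n}(Z(w),\Phi_w(L_\rho))\ne0$. In particular $Z(w)$ is nonempty, say of dimension $d$. A perverse sheaf on a variety of dimension $d$ has hypercohomology only in degrees $-d,\dots,d$. Theorem \ref{thmExact}(ii) therefore gives
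$$
-d\le k-n\le d+r-1 .
$$
If $k\le i$ or $k\ge2n-i+r-1$, it follows that $n-d\le i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMult}]
By Theorem \ref{thmExact}(iii), on a dense open subset of $C$ the complex $\Phi=\Phi_w(L)$ is a nonzero local system placed in degree $-\dim C$. The functors $R\iota_*$ and $\phi_{h_g}$ induce additive operations on constructible functions, and these do not depend on $\bK$. So the rank of this local system is $\mu_C\cdot\rk L$, where $\mu_C>0$ is the rank obtained for $L=\bC_U$.

Choose a closed subset $B\subset Z(w)$ of dimension less than $d$ such that $Z^\circ=Z(w)\setminus B$ is smooth of pure dimension $d$ and $\Phi[-d]$ is a local system on $Z^\circ$. Since $\Phi$ is perverse, $\bH^{-d}_B(X,\Phi)=0$. Hence $\bH^{-d}(X,\Phi)$ injects into $H^0(Z^\circ,\cH^{-d}\Phi)$, which gives the bound on $b_{n-d}$. The same argument for the Verdier dual of $\Phi$ gives the bound on $b_{n+d}$.

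Each isolated point $C$ of $Z(w)$ contributes a direct summand of dimension $\mu_C\cdot\rk L$ to $\bH^0(X,\Phi)$. This gives the bound on $b_n$. The last assertion follows because $\dim H^n(U,L_\rho)\ge b_n(L_\rho,w)$ by semicontinuity.
\end{proof}

We give three examples. The first shows what is gained by not resolving the boundary. The other two show the limits of Theorem \ref{thmMain}.

\begin{ex}
Let $X$ be a simple abelian variety of dimension $n\ge3$. Let $D$ be a singular divisor with only ordinary double points, and let $w\ne0$ be a holomorphic 1-form on $X$. Then $G_w=X$, and $R\iota_*L$ is supported on the diagonal. By Lemma \ref{lemPhi} and Theorem \ref{thmExact}(iii), $Z(w)$ is finite. So Theorem \ref{thmMain} excludes $w$ from the tangent cones of $\bV^k$ for all $k\ne n$. On the log resolution obtained by blowing up the double points, $w$ vanishes as a logarithmic form along the exceptional divisors. There \cite{BWY} excludes only $k=0$ and $k=2n$.
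\end{ex}

\begin{ex}\label{exSharp}
Let $A$ be an abelian variety of dimension $r$. Put $X=A\times\bP^{n-r}$ and $D=\{0\}\times\bP^{n-r}$, and let $w\ne0$ be pulled back from $A$. Then $Z(w)\subset D$, so $w\notin\bW^{r-1}$. For a nontrivial character $\eta$ of $\pi_1(A)$, the local cohomology sequence gives $H^{2r-1}(A\setminus\{0\},L_\eta)=\bC$. By the K\"unneth formula, $w\in\bR_{2n-1}$. Taking $i=r-1$, we see that the index $2n-i+r-1$ in Theorem \ref{thmMain} cannot be lowered.
\end{ex}

\begin{ex}\label{exSix}
Let $U=\bP^2\setminus\{(x^3-z^3)(y^3-z^3)=0\}$ and $B=\bP^1\setminus\{b^3=1\}$. The form $\beta=b\,db/(b^3-1)$ is logarithmic on $B$ and vanishes at $b=0$. The functions $z/x$ and $z/y$ define morphisms $U\to B$. Put
$$
w=(z/x)^*\beta+(z/y)^*\beta .
$$
This form vanishes along the curve $U\cap\{z=0\}$. So $w\in\bW^1$ for every compactification.

The surface $U$ is the section by the plane $z_1=z_2$ of
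$$
\bP^3\setminus\{(x^3-z_1^3)(y^3-z_2^3)=0\}\cong B\times B\times\bC^* .
$$
This plane is transverse to all intersections of the six planes. By the Zariski--Lefschetz theorem \cite{HL}, $\pi_1(U)=\Gamma_1\times\Gamma_2\times\bZ$ with $\Gamma_j=\pi_1(B)$. The form $w$ has a nonzero period on some element $\gamma_j$ of each $\Gamma_j$.

Let $L$ be any complex local system of finite rank, and let $V$ be the monodromy representation of $L\otimes L_{\exp(tw)}$. For general $t$, neither $\gamma_1$ nor $\gamma_2$ has eigenvalue $1$ on $V$. Then $H^0(\Gamma_1,V)=0$. Moreover $\gamma_2$ has no nonzero fixed vector in $H^1(\Gamma_1,V)$, which is a quotient of $V\oplus V$. The Hochschild--Serre spectral sequence gives $H^k(U,L\otimes L_{\exp(tw)})=0$ for $k\le1$. The same holds for $k\ge3$, since $U$ is affine. Hence $w\notin\bR^1\cup\bR_3$, and local systems of higher rank do not change this.
\end{ex}

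\section{Proof of Proposition \ref{propCompare}}

(i) Let $f$ be a local equation of $D$, and let $\theta$ be a local vector field tangent to $D$. The function $w(\theta)$ is holomorphic away from the singular locus of $D$, and so everywhere by Hartogs' theorem. Since $\theta(f)/f$ is holomorphic, $\|\theta\|$ is locally bounded on $X$. If $x\in Z(w)$, the inequality $|w(\theta)|\le\|w\|\,\|\theta\|$ shows that $w(\theta)$ vanishes at $x$. Thus $Z(w)\subset Z_{\log}(w)$.

Suppose now that $f=z_1\cdots z_l$ in coordinates centered at $x\in Z_{\log}(w)$. The residues of the closed form $w$ are constant and vanish at $x$. Hence $w=\sum c_j(z)\,dz_j$ is holomorphic near $x$, and $c_j(0)=0$ for $j>l$. For small $s>0$, define a point $z(s)\in U$ by
$$
z_j(s)=\begin{cases}
s/c_j(0)&\text{if }j\le l\text{ and }c_j(0)\ne0,\\
\sqrt s&\text{if }j\le l\text{ and }c_j(0)=0,\\
0&\text{if }j>l.
\end{cases}
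$$
As $s\to0$, the coefficients of $w-s\,d\log f$ at $z(s)$ tend to $0$. So $x\in Z(w)$ by \eqref{eqZ}.

\medskip

(ii) By symmetry we may work in the chart $p_0=1$. We regard $a$ as the point $(a_1,\dots,a_N)\in\bC^N$ and put $f=p_1\cdots p_N$. Let $F\subset T^*\bC^N\times\bC^N$ be the closure of
$$
F^\circ=\{(p,\xi,v)\mid p\in U,\ (\xi+w_v)|_{T_pU}=0\}.
$$
It is irreducible of dimension $2N$, and $F^\circ=F\cap\{f\ne0\}$. Let $\ell$ be the line $a+\bC\cdot(1,\dots,1)$. By \eqref{eqZ}, $x\in Z(w_a)$ if and only if $(x,0,a)$ lies in the closure of $F^\circ\cap\{v\in\ell\}$.

If $(p,\xi,v)\in F^\circ$, then $w_{v'}(p)=0$ for $v'_j=v_j+p_j\xi_j$. As $(p,\xi,v)$ tends to $(x,0,a)$, the vector $v'$ tends to $a$. This proves $Z(w_a)\subset\cL_a$. For the converse we need the following lemma. Results of this kind are due to Brian\c con--Maisonobe--Merle \cite{BMM}.

\begin{lemma}\label{lemFibers}
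Every fiber of the projection $v:F\to\bC^N$ has dimension at most $N$.
\end{lemma}

\begin{proof}
The set of points of $F$ at which the fiber has dimension greater than $N$ is closed. It is stable under simultaneous scaling of $\xi$ and $v$. So it suffices to consider the fiber over $0$.

Let $C$ be a component of this fiber. Choose a resolution of singularities of $F$ containing a prime divisor $E$ which dominates $C$. On the resolution,
$$
\sum\xi_j\,dp_j=-\sum v_j\,d\log p_j .
$$
Near a general point of $E=\{t=0\}$, each $v_j$ is divisible by $t$, and each $p_j$ is a power of $t$ times a unit. The right side therefore restricts to zero on $E$. Hence $C$ is isotropic in $T^*\bC^N$, and $\dim C\le N$.
\end{proof}

Let $x\in\cL_a$, so that $(x,0,a)\in F$. Let $Y$ be an irreducible component of $F\cap\{v\in\ell\}$ through this point. Then $\dim Y\ge N+1$, so $v$ is not constant on $Y$ by Lemma \ref{lemFibers}.

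Suppose that $f|_Y=0$. Approach a point of $Y$ by an arc in $F^\circ$, and take residues in the identity $\sum\xi_j\,dp_j=-\sum v_j\,d\log p_j$. We obtain $\sum\nu_jv_j=0$ at that point. Here the $\nu_j$ are the orders of vanishing of the $p_j$ along the arc, so they are nonnegative integers, not all zero. Each such equation has exactly one solution on $\ell$. Thus $v$ takes only countably many values on $Y$, a contradiction.

Therefore $Y\cap F^\circ$ is dense in $Y$, and $x\in Z(w_a)$. The proof of Proposition \ref{propCompare} is complete. \qed

\end{document}
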